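\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf When Do Shadows Identify \textit{Doppelg\"anger} Black Holes?}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

The string-inspired Euler-Heisenberg theory admits doppelg\"anger black holes, which have the same mass $M$ and horizon radius but different magnetic charges. Ray tracing along null geodesics has shown that one such pair casts different shadows. We prove this for every pair: the larger charge always has the smaller geodesic shadow. Light in this theory, however, is birefringent and does not follow null geodesics, so we also study the shadows of the two photon polarizations. Let $\alpha,\beta$ be the couplings and $\gamma=\alpha-\beta>0$. The shadow of one polarization grows strictly with the charge if and only if $\gamma\ge 27M^2/40$, which reverses the geodesic order. The two shadows together determine the charge whenever $0<\alpha\le2\gamma$. This range includes the Born-Infeld ratio, and the constant $2$ is optimal. In contrast, for every $\gamma\le10^{-4}M^2$ there is an $\alpha$ and a doppelg\"anger pair whose shadows coincide in both polarizations. We also show that the more charged member of every pair has a ghost outside its horizon.

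\section{Introduction}

The images of M87* and Sgr A* taken by the Event Horizon Telescope \cite{EHT1,EHT2} have made the shadow a practical probe of strong gravity. The photon rings of an image accumulate on a critical curve that does not depend on the emission model \cite{Gralla}. It is natural to ask how much this curve says about the black hole. In general it does not fix the geometry \cite{Lima}, but within a given theory it may fix the parameters.

A good test is provided by the magnetic black holes that Bakopoulos et al.\ found in the string-inspired Euler-Heisenberg theory \cite{Bak}. This family contains doppelg\"angers, pairs with equal mass and horizon radius but unequal charge. Xu, Huang, Lai and Zou \cite{Xu} computed images of one pair, at one value of the coupling, in three accretion models. They concluded that doppelg\"angers can be identified by their shadows. Strong lensing by the same metric was studied in Ref.~\cite{Vachher}.

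Ref.~\cite{Xu} propagates light along null geodesics. In nonlinear electrodynamics, however, each polarization follows its own effective metric \cite{Boillat,Novello}. For theories without a dilaton the resulting shadows were studied in Refs.~\cite{Allahyari,Hu,dePaula}. For Born-Infeld black holes, Ref.~\cite{He} found a critical coupling at which the dependence of the shadow on the charge changes direction. For the present theory, the ghost-free domain and the characteristic speeds were obtained in work on quasinormal modes \cite{Li1,Li2,Wang}. To our knowledge they have not been applied to the identification problem.

In this work we treat that problem analytically, for all charges. Theorem~\ref{thm:geo} proves the conclusion of Ref.~\cite{Xu} on geodesic shadows for every pair and every coupling. Theorem~\ref{thm:one} gives the exact range of couplings in which the shadow of one polarization determines the charge. Theorem~\ref{thm:two} shows that the two shadows together determine it at any strength of the coupling, provided the ratio $\alpha/\gamma$ avoids an explicit interval. Theorem~\ref{thm:twins} shows that inside this interval identification can fail, even for doppelg\"angers.

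We use $G=c=1$ and the signature $(-,+,+,+)$. The mass $M>0$ is fixed throughout. Only $Q_m^2$ enters the problem, so ``charge'' means its magnitude.

\section{The theory and the solution}

The action of Ref.~\cite{Bak} is
\begin{equation}\label{action}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-2(\partial\phi)^2-e^{-2\phi}F^2-f(\phi)\big(2\alpha F^\mu{}_\nu F^\nu{}_\lambda F^\lambda{}_\sigma F^\sigma{}_\mu-\beta (F^2)^2\big)\Big],
\end{equation}
with $F^2=F_{\mu\nu}F^{\mu\nu}$ and $f(\phi)=-3\cosh2\phi-2$. Put $\gamma=\alpha-\beta$ and $q=Q_m^2/M$. The solution with $A_\varphi=Q_m\cos\theta$ is \cite{Bak}
\begin{equation}
ds^2=-h\,dt^2+\frac{d\rho^2}{h}+r^2d\Omega_2^2,\qquad r^2=\rho(\rho-q),\qquad e^{-2\phi}=1-\frac q\rho ,
\end{equation}
\begin{equation}\label{h}
h=1-\frac{2M}{\rho}-\frac{2\gamma M^2q^2}{r^6}
=1-\frac{M\big(\sqrt{q^2+4r^2}-q\big)}{r^2}-\frac{2\gamma M^2q^2}{r^6}.
\end{equation}
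We regard $h$ as a function of the areal radius $r$ and of $q$. If $\gamma\le0$, then $\partial_qh>0$ and there are no doppelg\"angers. We therefore take $\gamma>0$. We also take $\alpha>0$ and write
\begin{equation}
\kappa=\frac\beta\gamma=\frac\alpha\gamma-1>-1 .
\end{equation}
The background depends on $\gamma$ but not on $\kappa$.

The following variables simplify the calculations. For $q>0$ let
\begin{equation}
\begin{gathered}
s=e^{-2\phi}=\frac{r^2}{\rho^2}\in(0,1),\qquad y=1-s=\frac q\rho,\qquad c=\frac s{1+s},\qquad x=\frac{2M}{\rho},\\
P=3+4s+3s^2,\qquad \eta=\frac{ys}{2P}.
\end{gathered}
\end{equation}
We will use the elementary facts
\begin{equation}\label{elem}
P\ge10s,\qquad P\ge3(1+s),\qquad sP'\le P,\qquad \Big(\frac sP\Big)'=\frac{3(1-s^2)}{P^2},\qquad \eta\le\frac y{20},
\end{equation}
where the prime is $d/ds$. The strength of the nonlinear terms relative to the Maxwell term is
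\begin{equation}\label{u}
u=-2\gamma f e^{2\phi}F^2=\frac{2\gamma Mq(10r^2+3q^2)\rho^2}{r^8}
=\frac{2\gamma My^4P}{q^3s^4}=\frac{\gamma x^3yP}{4M^2s^4}.
\end{equation}
The last term of \eqref{h} equals $-xu\eta$, so
\begin{equation}\label{hx}
h=1-x(1+u\eta).
\end{equation}

Let $D=r\partial_r$ at fixed $q$, and let $\partial_q$ act at fixed $r$. From $r^2=\rho(\rho-q)$ we get $D\ln\rho=2c$, $Ds=2cy>0$ and $q\partial_q\ln\rho=y/(1+s)$. Hence
\begin{equation}\label{dh}
Dh=x(2c+6u\eta),\qquad q\partial_qh=x\Big(\frac y{1+s}-2u\eta\Big),
\end{equation}
\begin{equation}\label{n}
n\equiv-D\ln u=8-\frac{20s}{P}-4c,\qquad m\equiv q\partial_q\ln u=n-3 .
\end{equation}
The last equality holds because $u$ is homogeneous of degree $-3$ in $(r,q)$. By \eqref{elem}, $n$ is a decreasing function of $s$, and
\begin{equation}\label{nb}
4<n<8,\qquad 1<m<5,\qquad 8-n\le\tfrac{32}3c .
\end{equation}
In particular, $u$ decreases from $\infty$ to $0$ as $r$ grows and can serve as a radial coordinate.

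The next proposition confirms, for all $\gamma>0$, the behavior of the horizon radius seen in the plots of Ref.~\cite{Bak}.

\begin{proposition}\label{prop:pairs}
Each solution has exactly one horizon $r_h(q)$. There is a $q_*>0$ such that $r_h$ decreases strictly from $2M$ on $[0,q_*]$ and increases strictly to infinity on $[q_*,\infty)$. Thus each radius in $(r_h(q_*),2M)$ belongs to exactly one doppelg\"anger pair $0<q_-<q_*<q_+$. If $s$ is evaluated on the horizon of the solution $q_*$, then
\begin{equation}\label{qstar}
q_*=\frac{(1-s)(3+s)}{1+s}M<3M,\qquad \frac\gamma{M^2}=\frac{s^3(3+s)^3}{2(1-s)(1+s)^4}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dh}, $h$ increases in $r$ from $-\infty$ to $1$, so $r_h(q)$ is unique and smooth. By \eqref{h}, $h$ is strictly concave in $q$ and tends to $-\infty$ as $q\to\infty$. Hence the sets $\{q:r_h(q)\le r\}=\{q:h(r,q)\ge0\}$ are bounded intervals, and $r_h$ takes each value at most twice. Since $\partial_qh(2M,0)>0$, the function $r_h$ initially decreases. This proves the stated shape.

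At the minimum we have $h=\partial_qh=0$. By \eqref{dh} and \eqref{hx} this means $u=P/[s(1+s)]$ and $1/x=(3+s)/[2(1+s)]$. Now $q=2My/x$ and \eqref{u} give \eqref{qstar}.
\end{proof}

\section{Geodesics and light rays}

\subsection{The photon cones}

Let $X=F^2$ and $Z=F_{\mu\nu}\tilde F^{\mu\nu}$. Since $F^\mu{}_\nu F^\nu{}_\lambda F^\lambda{}_\sigma F^\sigma{}_\mu=X^2/2+Z^2/4$, the electromagnetic part of \eqref{action} is $-e^{-2\phi}X-f(\gamma X^2+\alpha Z^2/2)$. Expanded to second order about the radial magnetic field, in a static orthonormal frame, it becomes
\begin{equation}\label{quad}
2e^{-2\phi}\Big[(1-u)\big(\delta E_T^2-\delta B_T^2\big)+(1+\kappa u)\,\delta E_r^2-(1-3u)\,\delta B_r^2\Big].
\end{equation}
Here $r$ and $T$ label the radial and tangential components. This is Eq.~(10) of Ref.~\cite{Wang} in our notation. The terms in the linearized equations that mix $\delta A_\mu$ with $\delta\phi$ and $\delta g_{\mu\nu}$ contain at most one derivative, so they do not change the characteristic cones.

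Eq.~\eqref{quad} describes a uniaxial medium. Its plane waves obey $\omega^2=k_r^2+Wk_T^2$, where $W$ is one of
\begin{equation}\label{W}
W_\perp=\frac{1-3u}{1-u},\qquad W_\parallel=\frac{1-u}{1+\kappa u}.
\end{equation}
The first applies when $\delta E$ is perpendicular to the orbital plane, and the second when $\delta E$ lies in it. Null geodesics correspond to $W_0=1$.

All the coefficients in \eqref{quad} have their Maxwell signs where $u<1/3$. There is a gradient instability where $1/3<u<1$, and a ghost where $u>1$ \cite{Nomura,Wang}. This has a direct consequence for doppelg\"angers.

\begin{proposition}\label{prop:ghost}
The more charged member of every doppelg\"anger pair has $u>5$ on its horizon. It therefore has a ghost in a shell outside the horizon.
\end{proposition}

\begin{proof}
The strictly concave function $h(r_h,\cdot)$ vanishes at $q_-$ and $q_+$, so $\partial_qh(r_h,q_+)<0$. By \eqref{dh} this reads $u>P/[s(1+s)]$. Finally, $P-5s(1+s)=(1-s)(3+2s)>0$.
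\end{proof}

So the nonlinear terms dominate near the horizon of this member at every value of the coupling, and the difference between $W$ and $1$ cannot be neglected.

\subsection{Light rings}

For $j\in\{0,\perp,\parallel\}$, an equatorial ray with energy $E$ and angular momentum $L$ satisfies $-E^2/h+hp_\rho^2+W_jL^2/r^2=0$. With the impact parameter $b=L/E$, this gives
\begin{equation}
\dot\rho^2=E^2(1-b^2V_j),\qquad V_j=\frac{hW_j}{r^2}.
\end{equation}
We consider $V_j$ on the outermost interval where it is positive. This is $r>r_h$, with the further condition $u<1/3$ for $j=\perp$ and $u<1$ for $j=\parallel$. The potential vanishes at both ends of the interval. The shadow radius is
\begin{equation}
b_j=(\max V_j)^{-1/2}.
\end{equation}
Rays with $b>b_j$ turn around and return to infinity. Rays with $b<b_j$ reach the inner end of the interval without turning. That end is either the horizon or a surface on which the photon cone degenerates. The critical curve $b=b_j$ does not depend on what happens beyond it.

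Define $k=x/h$, $A=Dh/h=k(2c+6u\eta)>0$ and $w_j=-d\ln W_j/d\ln u$. Then $w_0=0$ and
\begin{equation}\label{w}
w_\perp=\frac{2u}{(1-u)(1-3u)},\qquad
w_\parallel=\frac{(1+\kappa)u}{(1-u)(1+\kappa u)}=\frac u{1-u}+\frac{\kappa u}{1+\kappa u},
\end{equation}
\begin{equation}\label{DV}
D\ln V_j=A+nw_j-2 .
\end{equation}

\begin{lemma}\label{lem:ring}
Each $V_j$ has exactly one critical point, the light ring, and it is a nondegenerate maximum. At the ring $w_j<1/2$. In particular, the $\perp$ ring has
\[
u<\bar u\equiv\tfrac13(4-\sqrt{13})\approx0.131,
\]
and if $\beta\ge0$ the $\parallel$ ring has $u<1/3$.
\end{lemma}

\begin{proof}
For $q=0$ all three potentials are that of Schwarzschild, so let $q>0$. Since $Dc=2cy/(1+s)^2<2c$,
\[
D^2h=(2Dc-4c^2)x-36xu\eta<4cx\le2Dh .
\]
Hence $DA<A(2-A)$. For $j=0$ a critical point has $A=2$, so $D^2\ln V_0<0$ there.

For the two polarizations put $N=d\ln w/d\ln u$. From \eqref{w}, $N_\perp>1$ and $N_\parallel+w_\parallel=1+2u/(1-u)$. So $N+w>1$ in both cases. Since $Dn<0$, we have $D(nw)<-n^2wN$. At a critical point $2-A=nw$, and therefore
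\[
D^2\ln V<nw(A-nN)=nw\,[\,2-n(w+N)\,]<0 .
\]
Every critical point is thus a nondegenerate maximum, so there is exactly one. There $nw=2-A<2$, which gives $w<1/2$. The last two claims follow from $w_\perp(\bar u)=1/2$, and from $w_\parallel\ge u/(1-u)$ for $\kappa\ge0$.
\end{proof}

By the implicit function theorem, the rings and the shadow radii depend smoothly on $(q,\gamma,\kappa)$. This includes $q=0$, where the ring is at $r=3M$ and $b_j=3\sqrt3M$. The lemma also shows that, for $\beta\ge0$, both rings and all returning rays lie in the region $u<1/3$, where \eqref{quad} has no instability.

\section{Shadow images}

\subsection{Geodesic model}

We begin with the model of Ref.~\cite{Xu}.

\begin{theorem}\label{thm:geo}
For every $\gamma>0$, every doppelg\"anger pair satisfies
\begin{equation}
b_0(q_+)<b_0(q_-)<3\sqrt3M .
\end{equation}
More precisely, if $r_p$ is the photon sphere of the member $q_-$, then
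\begin{equation}\label{gap}
\frac1{b_0(q_+)^2}-\frac1{b_0(q_-)^2}>\frac{2\gamma M^2(q_+^2-q_-^2)}{r_p^8}\Big(\frac{r_p^4}{r_h^4}-1\Big)>0 .
\end{equation}
\end{theorem}

\begin{proof}
For any $0\le q_1<q_2$ put $S_i=\sqrt{q_i^2+4r^2}$. From \eqref{h},
\begin{equation}\label{diff}
h(r,q_2)-h(r,q_1)=\frac{M(q_2-q_1)}{r^6}\Big[r^4J(r)-2\gamma M(q_1+q_2)\Big],\qquad J=1-\frac{q_1+q_2}{S_1+S_2}.
\end{equation}
The function $J$ is positive and strictly increasing. For $(q_1,q_2)=(q_-,q_+)$ the bracket vanishes at $r_h$. For $r>r_h$ it therefore exceeds $2\gamma M(q_++q_-)(r^4/r_h^4-1)$. Evaluating $V_0$ at $r_p$ for both members gives \eqref{gap}.

For $(q_1,q_2)=(0,q_-)$, the left side of \eqref{diff} equals $2M/r_h-1>0$ at $r_h$. It is then positive for all $r\ge r_h$. Taking $r=3M$ gives $b_0(q_-)<3\sqrt3M$.
\end{proof}

\subsection{One polarization}

The charge raises $h$ at large radius, which shrinks the shadow. It also lowers $W_\perp$, which enlarges the shadow. The balance between the two effects has an exact threshold.

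\begin{theorem}\label{thm:one}
If $\gamma\ge27M^2/40$, then $b_\perp$ is strictly increasing on $0\le q<\infty$. If $\gamma<27M^2/40$, there are two different positive charges with the same $b_\perp$.
\end{theorem}

\begin{proof}
Write $w=w_\perp$. Since $V_\perp$ is stationary in $r$ at the ring, $-2\,d\ln b_\perp/dq$ equals $\partial_q\ln V_\perp$ evaluated there. By \eqref{dh}, \eqref{n} and \eqref{DV}, at the ring
\begin{equation}\label{two}
k(2c+6u\eta)+nw=2,\qquad q\partial_q\ln V_\perp=k\Big(\frac y{1+s}-2u\eta\Big)-mw .
\end{equation}
Eliminating $w$ and using $n=m+3$, we find
\begin{equation}\label{slope}
nq\,\partial_q\ln V_\perp=k\Big[m+\frac{3y}{1+s}+(4m-6)u\eta\Big]-2m .
\end{equation}

Suppose that $db_\perp/dq\le0$ at some $q>0$, so that \eqref{slope} is nonnegative. We show that this forces $\gamma<27M^2/40$. Since $m>1$,
\[
\frac1k\le\frac12+\frac{3y}{2(1+s)}+2u\eta .
\]
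By \eqref{hx}, $1/x=1+u\eta+1/k$. Also $2u\eta<y/30$, because $u<1/3$. Hence
\[
\frac sx\le\frac32\,s\Big(1+\frac y{1+s}+2u\eta\Big)<\frac32\Big[s+y\Big(c+\frac s{30}\Big)\Big]<\frac32 .
\]
Next, \eqref{two} gives $2ck\le2-nw$ and $mw\le ky/(1+s)$. Together these imply $w(2sm+ny)\le2y$. Since $2sm+ny>2$, we get $w<y$, and so $u<w/2<y/2$. Inserting these bounds and $P\ge10s$ into \eqref{u},
\[
\gamma=4M^2\,\frac uy\,\Big(\frac sx\Big)^3\frac sP<4M^2\cdot\frac12\cdot\frac{27}8\cdot\frac1{10}=\frac{27}{40}M^2 .
\]
This proves the first statement.

For the second, expand at small $q$. We have $h=1-2M/r+Mq/r^2+O(q^2)$ and $W_\perp=1-40\gamma Mq/r^4+O(q^2)$. At $r=3M$ this gives
\begin{equation}\label{small}
-2\,\frac{d\ln b_\perp}{dq}\Big|_{q=0}=\frac1{3M}\Big(1-\frac{40\gamma}{27M^2}\Big).
\end{equation}
So $b_\perp$ initially decreases if $\gamma<27M^2/40$. As $q\to\infty$, $u$ diverges at every fixed $r$, and the ring moves to infinity. Since $hW_\perp<1$, $b_\perp$ exceeds the ring radius and also diverges. It therefore takes some value twice on $q>0$.
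\end{proof}

Theorems \ref{thm:geo} and \ref{thm:one} show that, for $\gamma\ge27M^2/40$, every doppelg\"anger pair obeys
\begin{equation}\label{chain}
b_0(q_+)<b_0(q_-)<3\sqrt3M<b_\perp(q_-)<b_\perp(q_+).
\end{equation}
The pair imaged in Ref.~\cite{Xu} corresponds to $\gamma=M=1$ and lies in this range. Its members are distinguishable in this polarization, but in the order opposite to the geodesic one. Both shadows are also larger than that of Schwarzschild, whereas the geodesic shadows are smaller.

\subsection{Two polarizations}

Below the threshold one shadow is not enough, so we use both. The idea is to take $u$ as the radial coordinate. Then $V_j=g(u)W_j(u)$, where $W_j$ is independent of the charge and $g=h/r^2$ is independent of the polarization.

In this subsection $0<q_-<q_+$ are \emph{any} two charges, and $g_\pm(u)$ are the corresponding functions. Where $g>0$, its logarithmic slope is
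\begin{equation}
\sigma\equiv\frac{d\ln g}{d\ln u}=\frac{2-A}{n}<\frac12 .
\end{equation}
A light ring is a point where $\sigma=w_j$. The key fact is that $g_+$ can cross $g_-$ in only one direction.

\begin{lemma}\label{lem:cross}
If $g_+(u)=g_-(u)>0$ at some $u\in(0,1)$, then $\sigma_+(u)>\sigma_-(u)$.
\end{lemma}

\begin{proof}
Subscripts $\pm$ denote values at this common $u$. By \eqref{u} and $r^2=4M^2s/x^2$,
\begin{equation}\label{fixedu}
q^3=\frac{2\gamma M}u\,\frac{y^4P}{s^4},\qquad \Big(\frac xs\Big)^3=\frac{4M^2u}{\gamma}\,\frac s{yP},\qquad g=\frac{hx^2}{4M^2s}.
\end{equation}
At fixed $u$, the first expression decreases with $s$ and the second increases. Hence
\[
t\equiv\frac{s_+}{s_-}<1,\qquad \xi\equiv\frac{x_-}{x_+}>\frac1t .
\]

\emph{Step 1: a lower bound on $k_-$.} The equality $g_+=g_-$ gives $h_+=t\xi^2h_->\xi h_-$. Since $\eta/s$ decreases with $s$, we have $\eta_+>t\eta_->\eta_-/\xi$. Using \eqref{hx} and $u\eta_-<1/20$,
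\[
(\xi-1)h_-<h_+-h_-<x_-\Big[1-\frac1\xi+u\eta_-\Big(1-\frac1{\xi^2}\Big)\Big]<\frac{11}{10}\,x_-\,\frac{\xi-1}{\xi}.
\]
Therefore $k_->10\xi/11>10/(11t)$.

\emph{Step 2: comparison of $A_\pm$.} By \eqref{fixedu}, $k=us^3/(\gamma gyP)$. So both black holes satisfy
\[
A=\frac{u\,s^3}{\gamma g}\Big[\frac{2s}{(1-s^2)P}+\frac{3us}{P^2}\Big],
\]
with the same $u$ and $g$. By \eqref{elem}, the $s$-derivative of the first term in the bracket is at least $6/P^2$. That of the second is $3u(P-2sP')/P^3\ge-3u/P^2$. The bracket thus increases with $s$, and $A_+<t^3A_-$. Using $A_->2c_-k_-$, Step 1 and $1+t+t^2\ge3t$,
\[
A_--A_+>(1-t^3)\,\frac{20c_-}{11t}\ge\frac{60}{11}\,c_-(1-t).
\]

\emph{Step 3: comparison of $n_\pm$.} The ratio $(8-n)/s=20/P+4/(1+s)$ decreases with $s$. Together with \eqref{nb}, this gives
\[
0<n_+-n_-<(1-t)(8-n_-)\le\frac{32}3\,c_-(1-t).
\]
Since $\sigma_-<1/2$, Steps 2 and 3 yield
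\[
n_+(\sigma_+-\sigma_-)=A_--A_+-\sigma_-(n_+-n_-)>\Big(\frac{60}{11}-\frac{16}3\Big)c_-(1-t)>0 .\qedhere
\]
\end{proof}

Let $u_j^\pm$ be the value of $u$ at the ring of polarization $j$ of the black hole $q_\pm$.

\begin{lemma}\label{lem:order}
Let $i,j\in\{\perp,\parallel\}$, possibly equal. If $b_i(q_+)=b_i(q_-)$ and $b_j(q_+)=b_j(q_-)$, then $u_j^-<u_i^+$.
\end{lemma}

\begin{proof}
The functions $g_\pm W_i$ have the same maximum, so $g_+\ge g_-$ at $u_i^+$. Likewise $g_+\le g_-$ at $u_j^-$. On $(0,u_j^-]$ we have $g_->0$. By Lemma~\ref{lem:cross}, $g_+-g_-$ has positive derivative at each of its zeros in this interval. It therefore cannot be nonnegative at one point and nonpositive at a later one. This excludes $u_i^+<u_j^-$.

If $u_i^+=u_j^-$, then $g_+=g_->0$ there, and this point maximizes both $g_+W_i$ and $g_-W_i$. Then $\sigma_+=\sigma_-=w_i$, contrary to Lemma~\ref{lem:cross}.
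\end{proof}

To compare the polarizations, consider $\mathcal R=W_\parallel/W_\perp$ on $0\le u<1/3$. It satisfies $\mathcal R(0)=1$ and
\begin{equation}\label{R}
\frac{d\ln\mathcal R}{d\ln u}=w_\perp-w_\parallel=\frac{u\,[\,1+3u-\kappa(1-5u)\,]}{(1-u)(1-3u)(1+\kappa u)}.
\end{equation}
For $-1<\kappa\le1$, $\mathcal R$ is strictly increasing. For $\kappa>1$, it decreases strictly up to
\begin{equation}\label{uk}
u_\kappa=\frac{\kappa-1}{5\kappa+3}
\end{equation}
and increases strictly afterwards. The value $u_\kappa$ increases with $\kappa$, and it equals $\bar u$ at $\bar\kappa=(5+2\sqrt{13})/3$.

Put $B_j=b_j^{-2}$. Evaluating $V_\parallel=\mathcal RV_\perp$ at the two rings of a single black hole gives
\begin{equation}\label{sand}
B_\perp\mathcal R(u_\perp)\le B_\parallel\le B_\perp\mathcal R(u_\parallel),
\end{equation}
where the second inequality holds provided $u_\parallel<1/3$.

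\begin{theorem}\label{thm:two}
Let $\gamma>0$ be arbitrary, and suppose that
\begin{equation}\label{range}
0<\frac\alpha\gamma\le2\qquad\text{or}\qquad\frac\alpha\gamma\ge\frac{8+2\sqrt{13}}3\approx5.07 .
\end{equation}
Then $q\mapsto(b_\perp,b_\parallel)$ is injective on $[0,\infty)$. The two shadows thus determine the charge, and in particular they distinguish every doppelg\"anger pair.
\end{theorem}

\begin{proof}
Suppose that $0<q_-<q_+$ have the same $B_\perp$ and the same $B_\parallel$.

Let $\kappa\le1$. Lemma~\ref{lem:order} gives $u_\parallel^-<u_\perp^+<1/3$. Since $\mathcal R$ increases, \eqref{sand} gives the contradiction
\[
B_\parallel\le B_\perp\mathcal R(u_\parallel^-)<B_\perp\mathcal R(u_\perp^+)\le B_\parallel .
\]

Let $\kappa\ge\bar\kappa$. Then $w_\parallel(u_\kappa)=w_\perp(u_\kappa)\ge1/2$, and $w_\parallel$ is increasing. By Lemma~\ref{lem:ring}, every $\parallel$ ring has $u_\parallel<u_\kappa$. Lemma~\ref{lem:order} gives $u_\perp^-<u_\parallel^+<u_\kappa$. Since $\mathcal R$ decreases on this range, we again have a contradiction,
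\[
B_\parallel\le B_\perp\mathcal R(u_\parallel^+)<B_\perp\mathcal R(u_\perp^-)\le B_\parallel .
\]

It remains to compare $q=0$, for which $B_\parallel=B_\perp$, with $q>0$. For $q>0$, \eqref{sand} gives $B_\parallel>B_\perp$ in the first case and $B_\parallel<B_\perp$ in the second.
\end{proof}

The quartic terms of Born-Infeld theory have $\alpha=2\beta$ \cite{Bak}, that is, $\alpha=2\gamma$. This ratio is covered by the theorem.

\subsection{Black holes with identical shadows}

We now show that a restriction such as \eqref{range} is necessary. Changing $\kappa$ at fixed $\gamma$ alters neither the metric nor $b_\perp$, so we can use it to match the second shadow.

\begin{lemma}\label{lem:tune}
Suppose that $0<q_-<q_+$ have the same $b_\perp$, and let $\kappa_\pm=(1+3u_\perp^\pm)/(1-5u_\perp^\pm)$. Then $1<\kappa_-<\kappa_+<\bar\kappa$, and for some $\kappa\in(\kappa_-,\kappa_+)$ the two black holes also have the same $b_\parallel$.
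\end{lemma}

\begin{proof}
Lemmas \ref{lem:ring} and \ref{lem:order} give $0<u_\perp^-<u_\perp^+<\bar u$, which is the first claim. Take $\kappa=\kappa_+$, so that $u_\kappa=u_\perp^+$. Both $\mathcal R$ and $g_+W_\perp$ are stationary at this point. By Lemma~\ref{lem:ring}, it is therefore also the $\parallel$ ring of $q_+$. Since it is the strict minimum of $\mathcal R$,
\[
B_\parallel(q_+)=B_\perp\mathcal R(u_\perp^+)<B_\perp\mathcal R(u_\perp^-)\le B_\parallel(q_-).
\]
For $\kappa=\kappa_-$ the same argument gives $B_\parallel(q_-)<B_\parallel(q_+)$. The result follows by continuity in $\kappa$.
\end{proof}

\begin{theorem}\label{thm:twins}
\emph{(a)} For every $0<\gamma<27M^2/40$ there is an $\alpha$ for which two different charges have the same $b_\perp$ and the same $b_\parallel$. Such examples occur with $\alpha/\gamma$ arbitrarily close to $2$, so the constant $2$ in \eqref{range} is optimal.

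\emph{(b)} For every $0<\gamma\le10^{-4}M^2$ there is an $\alpha$ and a doppelg\"anger pair with the same $b_\perp$ and the same $b_\parallel$.
\end{theorem}

\begin{proof}
(a) The first statement follows from Theorem~\ref{thm:one} and Lemma~\ref{lem:tune}. For the second, let $\gamma_0=27M^2/40$ and $0<\epsilon<\bar u$. Choose $q_1>0$ so small that $u_\perp<\epsilon$ for all $q\le q_1$ and all $\gamma$ near $\gamma_0$.

By Theorem~\ref{thm:one}, $b_\perp(q_1)>3\sqrt3M$ at $\gamma=\gamma_0$. By continuity this also holds for $\gamma$ slightly below $\gamma_0$. For such $\gamma$, \eqref{small} shows that $b_\perp$ first drops below $3\sqrt3M$. So two charges in $(0,q_1)$ have the same $b_\perp$. Lemma~\ref{lem:tune} then matches $b_\parallel$ with $1<\kappa<(1+3\epsilon)/(1-5\epsilon)$.

(b) By Lemma~\ref{lem:tune}, it suffices to find a doppelg\"anger pair with equal $b_\perp$. By Proposition~\ref{prop:pairs}, the difference $\Delta=b_\perp(q_+)-b_\perp(q_-)$ is a continuous function of the common horizon radius on $(r_h(q_*),2M]$, with $q_-=0$ at the right end. We show that it changes sign. Set $M=1$.

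\emph{Near the left end, $\Delta<0$.} It is enough to prove that $db_\perp/dq<0$ at $q_*$. On the horizon, \eqref{qstar} gives $\gamma>\frac{27}2[s/(1+s)]^3$. Hence $s<1/50$ there, and $2.9<q_*<3$.

Now consider the radius at which $s=1/8$ in the solution $q_*$. There $c=1/9$ and $P=227/64$, so that
\[
u=2\cdot7^4\cdot\frac{227}{64}\,\frac{\gamma}{q_*^3}<0.07,\qquad x=\frac{7}{4q_*}<0.61,\qquad u\eta<0.0035 .
\]
It follows that $h>0.38$, $A<0.4$ and $w_\perp<0.2$. With $n<8$, \eqref{DV} gives $D\ln V_\perp<0$. The ring therefore lies at a smaller radius, where $s<1/8$.

At the ring we then have $y>7/8$ and, by \eqref{nb}, $3<m<5$. Thus
\[
\frac1k<\frac1x-1=\frac{q_*}{2y}-1<\frac57<\frac{11}{15}<\frac12+\frac{3y}{2m(1+s)} .
\]
Since also $4m-6>0$, the expression \eqref{slope} is positive. Hence $db_\perp/dq<0$ at $q_*$.

\emph{At the right end, $\Delta>0$.} Since $\rho>q$,
\[
h(r=2,\,q=11)>1-\frac2{11}-\frac{121\gamma}{32}>0 .
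\]
So the positive charge with $r_h=2$ has $q_+>11$. Its horizon equation gives $\gamma q_+^2=32(1-2/\rho)>32\cdot9/11$. At $r=3\sqrt3$, \eqref{u} then yields
\[
u>\frac{6\gamma q_+^5}{r^8}>\frac{6\cdot32\cdot9\cdot11^2}{3^{12}}>\frac13 .
\]
The ring lies beyond this radius, and $b_\perp$ exceeds the ring radius. Hence $b_\perp(q_+)>3\sqrt3=b_\perp(0)$.

Therefore $\Delta$ vanishes at some horizon radius in $(r_h(q_*),2M)$.
\end{proof}

The examples with $\alpha/\gamma$ near $2$ can be taken with arbitrarily small charges, so that $u<1/3$ in the whole exterior of both black holes. The degeneracy is therefore not caused by the ghost of Proposition~\ref{prop:ghost}.

Equal shadows do not imply equal lensing. The $\gamma$-term in $h$ is $O(r^{-6})$ and $W_j-1=O(r^{-4})$. To second order, both polarizations thus have the deflection angle of the $\gamma=0$ dilaton black hole \cite{Keeton},
\begin{equation}
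\frac{4M}b+\frac{\pi}{16b^2}\Big(60M^2-12Q_m^2-\frac{Q_m^4}{M^2}\Big)+O(b^{-3}).
\end{equation}
Its second coefficient decreases strictly with the charge, so it separates the black holes of Theorem~\ref{thm:twins}.

\section{Conclusion and Outlook}

We have studied when shadows identify the black holes of the string-inspired Euler-Heisenberg theory. For null geodesics, every doppelg\"anger pair is distinguished, and the larger charge casts the smaller shadow. For light the answer depends on the couplings. If $\gamma\ge27M^2/40$, one polarization determines the charge, with the opposite order. If $\alpha/\gamma$ satisfies \eqref{range}, the two polarizations determine it for every $\gamma>0$. Outside these ranges identification can fail: there are black holes with different charges that share their mass, their horizon radius and both of their shadows.

We have also found that no doppelg\"anger pair consists of two ghost-free black holes. For $\beta\ge0$ the ghost lies inside both light rings, so it does not enter the calculation of the critical curves. It does mean that the action \eqref{action} cannot reliably predict the brightness inside the shadow of the more charged member.

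Some questions remain open. The constants $27/40$ and $2$ are optimal for identifying the charge, but we do not claim this for $(8+2\sqrt{13})/3$ or $10^{-4}$. We have not determined the exact set of couplings that admit identical shadows in the region $\gamma<27M^2/40$, $2<\alpha/\gamma<(8+2\sqrt{13})/3$. It would also be interesting to know whether rotation, which makes the shape of each shadow observable, removes the degeneracy.

\end{document}
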